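\documentclass[a4paper,10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rhofib}{\rho_{\mathrm{fib}}}
\newcommand{\htop}{h_{\mathrm{top}}}
\DeclareMathOperator{\osc}{osc}

\newtheorem{definition}{Definition}[section]
\newtheorem{thm}[definition]{Theorem}
\newtheorem{lem}[definition]{Lemma}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{rem}[definition]{Remark}
\numberwithin{equation}{section}

\title{\Large\textsc{Strangely Dispersed Minimal Sets without Strong Forcing}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every quasiperiodically forced circle endomorphism homotopic to the identity realises each interior point of its rotation interval on continuum many strangely dispersed minimal sets. These are uniquely ergodic Cantor sets with at most two points in each fibre. Glendinning, J\"ager and Stark had obtained one strangely dispersed set for each rotation number in the strongly forced Arnold circle map. At the endpoints of the rotation interval a condition on the forcing is really needed. For the additively forced Arnold map we determine the exact threshold for the oscillation of the forcing, for every non-invertible fibre map and every irrational frequency. For sinusoidal forcing we lower the sufficient amplitude from $3/2$ to $7/8$, and show that no constant below $\frac12+\frac1{2\pi}$ will do.
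\end{abstract}

\section{Introduction}

The quasiperiodically forced (QPF) Arnold circle map
\begin{equation}\label{e.arnold}
f(\theta,\varphi)=\Big(\theta+\omega,\ \varphi+\tau+\frac{\alpha}{2\pi}\sin(2\pi\varphi)+\beta\sin(2\pi\theta)\Big),\qquad \omega\notin\mathbb{Q},
\end{equation}
acts on the torus $\T^2=\R^2/\Z^2$. It has been a standard model for complicated invariant sets without chaos since the discovery of strange non-chaotic attractors \cite{GOPY}. It has no periodic orbits, and one would like to know which minimal sets take their place. The simplest candidates are invariant curves. At the other extreme are the \emph{strangely dispersed} minimal sets, which project onto the whole base circle although each of their connected components lies in one fibre.

Such sets appeared in the work of J\"ager and Keller \cite{JK} on transitive, non-minimal QPF circle homeomorphisms. Examples were constructed by B\'eguin, Crovisier, J\"ager and Le Roux \cite{BCJL}. Related constructions of almost automorphic minimal sets are due to Hric and J\"ager \cite{HJ}, and general restrictions on the fibres of minimal sets to Kolyada, Snoha and Trofimchuk \cite{KST}. The closest earlier result is that of Glendinning, J\"ager and Stark \cite[Theorem 2.6]{GJS}. They proved that if $\alpha>1$ and $|\beta|\ge\frac32$, then every number in the rotation interval of (\ref{e.arnold}) is realised on a strangely dispersed minimal set of zero entropy. They also showed that this interval has length at least one when $|\alpha|\ge\frac52\pi$. We know of no later improvement. Their proof needs strong forcing, which makes a strip of plateaus and its preimage cut the torus into bounded pieces.

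The natural question is whether the condition on the forcing can be dropped. In the interior of the rotation interval it can, and so can every other assumption on the map. At the endpoints it cannot. There we find the exact threshold in terms of the oscillation of the forcing, and then give finer bounds for the sinusoidal case.

Several of our tools come from elsewhere. Plateau maps go back to Boyland \cite{Boy86} and were adapted to forced maps in \cite{GJS}. Misiurewicz and Ziemian \cite{MZ} realised interior rotation vectors of torus homeomorphisms on minimal sets. Boyland \cite{Boy93}, following Mather \cite{Mather}, obtained large families of minimal sets in a horseshoe by coding a rotation with sets of prescribed measure, and Toeplitz sequences are used in rotational horseshoes in \cite{JPS}. Our codings are of this kind. The additional difficulty is that the horseshoes need not be expanding, so the coding has to avoid every itinerary which is shared by an interval of points.

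\section{Main Results}

Let $\T^1=\R/\Z$. A \emph{QPF circle endomorphism} is a continuous map $f(\theta,\varphi)=(\theta+\omega,f_\theta(\varphi))$ of $\T^2$ with $\omega$ irrational. We always assume that $f$ is homotopic to the identity and fix a lift $F(\theta,x)=(\theta+\omega,F_\theta(x))$ to $\T^1\times\R$. We write $\pi:\T^1\times\R\to\T^2$ for the covering map, $\pi_1$ for the projection to the first coordinate, and $F^n_\theta=F_{\theta+(n-1)\omega}\circ\dots\circ F_\theta$. The \emph{rotation interval} is
\[
\rhofib(F)=\Big\{\limsup_{n\to\infty}\tfrac1n\big(F^n_\theta(x)-x\big)\ \Big|\ (\theta,x)\in\T^1\times\R\Big\}.
\]
We say that a minimal set $M$ \emph{realises} $\rho$ if $\frac1n(F^n_\theta(x)-x)\to\rho$ uniformly on $\pi^{-1}(M)$ and $\htop(f|_M)=0$. Every minimal set meets every fibre. We use the following facts, which rest on results of Herman \cite{Herman} and Bowen \cite{Bowen}.

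\begin{thm}[{\cite[Theorem 2.2, Section 3 and Corollary 4.3]{GJS}}]\label{t.GJS}
The set $\rhofib(F)$ is a compact interval $[\rho^-,\rho^+]$, and each of its points is realised by a minimal set. The plateau map $F^+_\theta(x)=\sup_{\xi\le x}F_\theta(\xi)$ induces a torus map of zero entropy, and $\frac1n((F^+)^n_\theta(x)-x)\to\rho^+$ uniformly on $\T^1\times\R$.
\end{thm}

\begin{definition}
A minimal set $M$ is \emph{strangely dispersed} if each of its connected components is contained in a single fibre.
\end{definition}

The definition in \cite{GJS} also asks that non-empty relatively open subsets of $M$ project to sets with interior. As is shown there, this follows from minimality.

Our first result needs no hypothesis on the map, the frequency or the forcing.

\begin{thm}\label{t.interior}
Let $f$ be a QPF circle endomorphism homotopic to the identity, and let $\rho^-<\rho<\rho^+$. Then $\rho$ is realised by continuum many pairwise disjoint minimal sets $M$ with the following properties:
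\begin{itemize}
\item[(i)] $M$ is a Cantor set, and in particular strangely dispersed.
\item[(ii)] $M$ has at most two points in every fibre, and exactly one in all but countably many fibres.
\item[(iii)] $f|_M$ is uniquely ergodic.
\end{itemize}
\end{thm}

The proof is given in Section~\ref{s.interior}. The number two in (ii) is optimal, since a compact set with one point in each fibre is a curve.

To treat the endpoints, which includes the case $\rho^-=\rho^+$, we consider the Arnold map with an arbitrary continuous forcing $g:\T^1\to\R$:
\begin{equation}\label{e.general}
F_\theta(x)=G(x)+g(\theta),\qquad G(x)=x+\frac{\alpha}{2\pi}\sin(2\pi x),\qquad\alpha>1.
\end{equation}
Let $\osc g=\max g-\min g$. Define $c\in(\frac14,\frac12)$ by $\cos(2\pi c)=-1/\alpha$. Then $G$ increases on $[-c,c]$ and decreases on $[c,1-c]$. Since $G(c)>\frac12$, there is a unique $a\in(-c,c)$ with $G(a)=G(c)-1$. We put
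\[
L=L(\alpha)=c-a\in(0,1).
\]
One has $L\to1$ as $\alpha\to1$, and $L\sim(\pi\alpha)^{-1/2}$ as $\alpha\to\infty$. Finally, let $\alpha_1=4.603\ldots$ be the solution of $\sqrt{\alpha^2-1}-\arccos(1/\alpha)=\pi$.

\begin{thm}\label{t.threshold}
Fix $\alpha>1$ and an irrational $\omega$, and let $F$ be given by (\ref{e.general}).
\begin{itemize}
\item[(a)] If $\osc g>1+L$, then every $\rho\in\rhofib(F)$ is realised by a strangely dispersed minimal set. If $\osc g>L$, the only possible exceptions are endpoints of $\rhofib(F)$ which are integers.
\item[(b)] For every $D\in[0,1+L]$ there is a $C^\infty$ function $g$ with $\osc g=D$ such that $\rho^+=0$ and the only minimal set realising $0$ is a smooth curve.
\item[(c)] If $\alpha>\alpha_1$, then $\rho^-<\rho^+$ for every $g$. If $\alpha\le\alpha_1$, this fails for $g=0$.
\end{itemize}
\end{thm}

This is proved in Section~\ref{s.threshold}. For (\ref{e.arnold}) the first condition in (a) reads $|\beta|>\frac12(1+L)$. This bound is always less than $1$ and tends to $\frac12$ as $\alpha\to\infty$. In Section~\ref{s.sine} we use the distribution of the values of the sine to go further.

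\begin{thm}\label{t.sine}
Let $f$ be given by (\ref{e.arnold}), with $\omega$ irrational.
\begin{itemize}
\item[(a)] If $\alpha>1$ and $|\beta|\ge\frac78$, then every $\rho\in\rhofib(F)$ is realised by a strangely dispersed minimal set.
\item[(b)] If $|\beta|<\frac12+\frac1{2\pi}$ and $(\alpha,\tau,\omega)$ is sufficiently close to $(1,0,\frac12)$, depending on $\beta$, then $f$ has exactly two minimal sets, and both are continuous curves.
\end{itemize}
\end{thm}

\begin{rem}
(a) For $\alpha>\alpha_1$ the map (\ref{e.arnold}) has continuum many strangely dispersed minimal sets, whatever the values of $\beta$, $\tau$ and the irrational $\omega$. For the unforced map, $\alpha_1$ is the familiar parameter at which diffusion sets in (cf.\ \cite{GN}).

(b) The sets in Theorem~\ref{t.interior} are not obtained from a single QPF plateau map, as those in \cite{GJS} are. We do not claim that $f$ preserves the cyclic order on them.

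(c) The threshold in Theorem~\ref{t.threshold} is exact, but we have not determined the best constant in Theorem~\ref{t.sine}(a). It lies between $0.659$ and $0.875$.
\end{rem}

\section{Horseshoes and Codings: Proof of Theorem~\ref{t.interior}}\label{s.interior}

We begin with the symbolic part of the argument. Let $S$ be a minimal homeomorphism of a Cantor set $B$ and let $\mu$ be a finite non-zero invariant measure. Then $\mu$ has full support and no atoms. Put $\Omega=\{0,1\}^{\N_0}$ and fix three distinct points $b_*,b^-,b^+\in B$. To a locally constant function $\sigma:B\setminus\{b_*\}\to\{0,1\}$ we associate the compact set
\[
Y_\sigma=\{(b,s)\in B\times\Omega\mid s_n=\sigma(S^nb)\text{ for all }n\ge0\text{ with }S^nb\ne b_*\}.
\]
It has two points over each $b$ in the backward orbit of $b_*$, and one point over every other $b$.

\begin{lem}\label{l.coding}
Let $0<m<\mu(B)$. For $j\ge1$, let $Z_j\subseteq B\times\Omega$ be a closed set with at most $2j$ points over each $b\in B$. Then there are continuum many locally constant functions $\sigma:B\setminus\{b_*\}\to\{0,1\}$ such that
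\[
\sigma(b^-)=0,\qquad\sigma(b^+)=1,\qquad\int_B\sigma\,d\mu=m,\qquad Y_\sigma\cap Z_j=\emptyset\ \text{ for all }j.
\]
\end{lem}

\begin{proof}
A \emph{partial coding} consists of a clopen neighbourhood $H$ of $b_*$, called the hole, and a continuous function $\sigma:B\setminus H\to\{0,1\}$ such that
\begin{equation}\label{e.deficit}
0<e<\mu(H),\qquad\text{where } e=m-\int_{B\setminus H}\sigma\,d\mu.
\end{equation}
There are three ways in which we extend a partial coding to another one.

\emph{(A) Free choice.} Let $U\subseteq H\setminus\{b_*\}$ be clopen with $0<\mu(U)<\min\{e,\mu(H)-e\}$. Then any continuous extension of $\sigma$ to $U$ is a partial coding with hole $H\setminus U$.

\emph{(B) Shrinking the hole.} Let $H'\subseteq H$ be any clopen neighbourhood of $b_*$. The measures of the clopen subsets of $H\setminus H'$ are dense in $[0,\mu(H)-\mu(H')]$. By (\ref{e.deficit}), one of these subsets has measure in $(e-\mu(H'),e)$. Putting $\sigma=1$ on it and $\sigma=0$ on the rest of $H\setminus H'$ gives a partial coding with hole $H'$.

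\emph{(C) Avoiding $Z_j$.} Take $U$ as in (A), and let $S_U$ be the first return map to $U$. Choose $q$ such that every orbit segment of length $q$ meets $U$, and then $n$ with $4jnq<2^n$.

We use Krieger's marker construction \cite{Krieger}. Cover $U$ by finitely many clopen sets $V_1,V_2,\ldots\subseteq U$, each disjoint from its images under $S_U,\dots,S_U^{n-1}$. Put $C_0=\emptyset$ and $C_i=C_{i-1}\cup(V_i\setminus\bigcup_{|l|<n}S_U^lC_{i-1})$, and let $C$ be the last of these clopen sets. Then $C,S_UC,\dots,S_U^{n-1}C$ are pairwise disjoint and $U=\bigcup_{|l|<n}S_U^lC$. Hence every $b\in B$ satisfies $S^lb\in C$ for some $0\le l<2nq$.

For $y\in C$ write $S_U^iy=S^{t_i(y)}y$. The functions $t_i$ are locally constant. Call $w\in\{0,1\}^n$ \emph{forbidden at $y$} if there are $0\le l<2nq$ and $(S^{-l}y,s)\in Z_j$ with
\[
w_i=s_{l+t_i(y)}\qquad\text{for } i=0,\dots,n-1.
\]
At most $4jnq<2^n$ words are forbidden at any $y$. The set of points at which a given word is forbidden is closed, since $Z_j$ is compact. We can therefore choose, as a locally constant function of $y$, a word $w(y)$ which is not forbidden at $y$. Put $\sigma(S_U^iy)=w_i(y)$ for $y\in C$ and $0\le i<n$, and $\sigma=0$ on the rest of $U$.

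However $\sigma$ is completed later, $Y_\sigma$ will be disjoint from $Z_j$. Indeed, let $(b,s)\in Y_\sigma$ and $y=S^lb\in C$ with $0\le l<2nq$. Then $s_{l+t_i(y)}=w_i(y)$ for $0\le i<n$, because $b_*\notin U$. As $w(y)$ is not forbidden at $y$, we get $(b,s)\notin Z_j$.

Now start with $H=B$, and use (A) twice to arrange $\sigma(b^-)=0$ and $\sigma(b^+)=1$. At stage $j=1,2,\dots$, first pick a set $U$ as in (A) and give $\sigma$ either of the two constant values on it. Then apply (C) to $Z_j$, and use (B) to make the diameter of the hole less than $1/j$. In the limit $\sigma$ is defined on $B\setminus\{b_*\}$, and its integral is $m$ by (\ref{e.deficit}). Different sequences of binary choices give different functions.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{t.interior}]
\emph{Step 1: a horseshoe over a return map.} Let $\mathcal O=\Z\omega\subseteq\T^1$. Let $X$ be the Cantor set obtained from $\T^1$ by splitting every $\theta\in\mathcal O$ into a left copy $\theta^-$ and a right copy $\theta^+$, and let $p:X\to\T^1$ be the projection. The rotation lifts to the Sturmian system $T:X\to X$, a minimal homeomorphism with a unique invariant probability measure $\mu$.

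The minimal sets realising $\rho^-$ and $\rho^+$ meet every fibre. Hence there is $N$ such that for each $\theta$ we can find $x^-\in[0,1]$ and $x^+\in[1,2]$ with
\begin{equation}\label{e.stretch}
F^n_\theta(x^-)<n\rho-7,\qquad F^n_\theta(x^+)>n\rho+7\qquad\text{for all }n\ge N.
\end{equation}
Choose a non-empty clopen set $B\subseteq X$ whose first return time $r$ is everywhere at least $N$, and let $S:B\to B$ be the first return map. For $b\in B$ put
\[
k(b)=\lfloor r(b)\rho\rfloor-1,\qquad\Phi_b=F^{r(b)}_{p(b)}-k(b).
\]
The functions $r$ and $k$ are locally constant. By (\ref{e.stretch}) and compactness, there is a locally constant $\xi:B\to[0,1]$ with $\Phi_b(\xi(b))<0$. For $x\in[0,2]$ define
\[
\hat\Phi_b(x)=\max\{\Phi_b(y)\mid\xi(b)\le y\le\max\{x,\xi(b)\}\}.
\]
This is continuous in $(b,x)$ and non-decreasing in $x$, with $\hat\Phi_b(0)<0$ and $\hat\Phi_b(2)>7$. Moreover,
\begin{equation}\label{e.plateau}
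\text{if }\hat\Phi_b(x)\ge0\text{ and }\hat\Phi_b(x)\ne\Phi_b(x),\text{ then }\hat\Phi_b\text{ is constant near }x.
\end{equation}

For $(b,s)\in B\times\Omega$, let $K(b,s)$ be the set of those $x_0\in[0,2]$ for which the recursion
\[
x_{n+1}=\hat\Phi_{S^nb}(x_n)-5s_n
\]
stays in $[0,2]$ for all $n$. It is a nested intersection of non-empty compact intervals in $(0,2)$, and so is a compact interval or a point. The set $\{(b,s,x)\mid x\in K(b,s)\}$ is closed. For fixed $b$ the sets $K(b,s)$ are pairwise disjoint. It follows that
\[
Z_j=\{(b,s)\mid K(b,s)\text{ has length at least }1/j\}
\]
is closed and has at most $2j$ points over each $b$.

\emph{Step 2: the minimal sets.} Choose $\theta_1\in\mathcal O$ such that both points $b^\pm=\theta_1^\pm$ lie in $B$ and have the same return time. Choose $b_*\in B$ with $p(b_*)\notin\mathcal O$. Since $1\le r\rho-k<2$, the number
\[
m=\frac15\int_B(r\rho-k)\,d\mu
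\]
lies in $(0,\mu(B))$. Let $\sigma$ be one of the functions given by Lemma~\ref{l.coding}.

For $(b,s)\in Y_\sigma$ the set $K(b,s)$ is a single point $x(b,s)$. This point depends continuously on $(b,s)\in Y_\sigma$, since its graph is closed. The map $\hat\Phi_b$ cannot be constant near $x(b,s)$, as $K(b,s)$ would then contain an interval. Hence (\ref{e.plateau}) gives
\begin{equation}\label{e.orbit}
F^{r(b)}_{p(b)}(x(b,s))=x(Sb,s')+k(b)+5s_0,
\end{equation}
where $s'$ is the shift of $s$. Therefore the compact set
\[
A=\{f^i(\pi(p(b),x(b,s)))\mid(b,s)\in Y_\sigma,\ 0\le i<r(b)\}
\]
satisfies $f(A)\subseteq A$. Let $M_\sigma$ be a minimal subset of $A$.

Every point of $X$ is of the form $T^ib$ for a unique pair $b\in B$, $0\le i<r(b)$. So $A$ has at most two points over each $\theta$ in the two disjoint orbits $\mathcal O$ and $p(b_*)+\mathcal O$, and exactly one point over every other $\theta$. As $M_\sigma$ meets every fibre, it satisfies (ii) and coincides with $A$ outside the fibres over these two orbits. Any invariant probability measure on $M_\sigma$ projects to Lebesgue measure, so (ii) implies (iii). By Bowen's inequality \cite[Theorem 17]{Bowen}, a factor map with finite fibres preserves topological entropy, so $\htop(f|_{M_\sigma})=0$.

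The quantities $\frac1n(F^n_\theta(x)-x)$ are Birkhoff averages of a continuous function on $\T^2$. By (iii) they converge uniformly to a constant on $\pi^{-1}(M_\sigma)$. We compute this constant along the returns of a $\mu$-typical $b\in B$. By (\ref{e.orbit}) and the ergodic theorem for $S$, it equals
\[
\frac{\int_B(k+5\sigma)\,d\mu}{\int_Br\,d\mu}=\rho.
\]
Thus $M_\sigma$ realises $\rho$.

\emph{Step 3: reading off the coding.} By (\ref{e.orbit}), at $x=x(b,s)$ we have
\begin{equation}\label{e.read}
\Phi_b(x)-x\le2\ \text{ if }s_0=0,\qquad\Phi_b(x)-x\ge3\ \text{ if }s_0=1.
\end{equation}
The function $\Phi_b(x)-x$ depends only on $x$ modulo $1$. Hence $M_\sigma$ determines $\sigma$ outside a countable set, and so everywhere. Different functions $\sigma$ thus give different, and therefore disjoint, minimal sets.

It remains to prove (i). Let $I=(\theta_1-\delta,\theta_1+\delta)$, with $\delta>0$ so small that $p^{-1}(I)\subseteq B\setminus\{b_*\}$, that $r$ and $k$ take constant values $r_1$ and $k_1$ there, and that $\sigma$ equals $0$ on the left half and $1$ on the right half of $p^{-1}(I)$. Consider the continuous function $F^{r_1}_\theta(x)-x-k_1$ on $M_\sigma\cap\pi_1^{-1}(I)$. By (\ref{e.read}) it takes no value in $(2,3)$. It is at most $2$ to the left of $\theta_1$ and at least $3$ to the right. So no connected subset of $M_\sigma$ projects to a subarc of $I$ with $\theta_1$ in its interior.

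Suppose $M_\sigma$ contains a continuum with more than one point. By the boundary bumping theorem it contains one of diameter less than $\delta$. By (ii), its projection is a non-degenerate arc, of length less than $\delta$. Some forward rotate of this arc has $\theta_1$ in its interior, and the corresponding image of the continuum contradicts the previous paragraph. Hence $M_\sigma$ is totally disconnected. An infinite minimal set has no isolated points, so $M_\sigma$ is a Cantor set.
\end{proof}

\section{The Critical Oscillation: Proof of Theorem~\ref{t.threshold}}\label{s.threshold}

From now on $F$ is given by (\ref{e.general}). The reflection $x\mapsto-x$ replaces $g$ by $-g$ and $\rhofib(F)$ by its negative. In view of Theorem~\ref{t.interior}, it is therefore enough to prove existence statements for $\rho^+$.

Let $J=[a,c]$, which we also regard as an arc in $\T^1$. We have $F^+_\theta=G^+ +g(\theta)$, where $G^+=G$ on $J+\Z$ and $G^+$ is constant on $[c,a+1]$ and on its integer translates. Let $\Lambda$ be the compact set of points whose forward $f$-orbit stays in $\T^1\times J$. It is non-empty (see \cite[Lemma 3.2]{GJS}, or Lemma~\ref{l.exponent} below). Since $F=F^+$ on $\pi^{-1}(\Lambda)$, Theorem~\ref{t.GJS} shows that every minimal subset of $\Lambda$ realises $\rho^+$.

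\begin{lem}\label{l.itinerary}
Suppose a minimal set $M\subseteq\Lambda$ is not strangely dispersed. Then $\osc g\le1+L$. If in addition $\osc g>L$, then $\rho^+\in\Z$ and
\[
G(x)+g(\theta)-\rho^+\in J\qquad\text{for all }(\theta,x)\in M,\ x\in J.
\]
\end{lem}

\begin{proof}
We first show that every non-empty clopen subset $V$ of $M$ projects onto $\T^1$. By assumption there are a connected set $C\subseteq M$, a point $z\in C$ and $\delta>0$ such that $\pi_1(C)$ contains the $2\delta$-neighbourhood of $\pi_1(z)$. Given $v\in V$, choose $n$ such that $f^n(z)$ lies in $V$ and within $\delta$ of $v$. Then $f^n(C)\subseteq V$ by connectedness, so $\pi_1(V)$ contains the $\delta$-neighbourhood of $\pi_1(v)$. Thus $\pi_1(V)$ is open and closed.

For $(\theta,x)\in M$ with $x\in J$ there is a unique integer $j(\theta,x)$ with $G(x)+g(\theta)-j(\theta,x)\in J$, and it depends continuously on $(\theta,x)$. Its level sets are clopen. Hence each of its values $j$ satisfies
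\[
g(\T^1)\subseteq j+[a-G(c),\,c-G(a)].
\]
This interval has length $1+L$. Two such intervals with different $j$ overlap in length at most $L$. So if $\osc g>L$, the function $j$ is constant, and its value is the rotation number $\rho^+$ of $M$.
\end{proof}

For the counterexamples we prescribe an invariant curve and solve for the forcing. Given a smooth $\gamma:\T^1\to J$, put
\begin{equation}\label{e.g}
g(\theta)=\gamma(\theta+\omega)-G(\gamma(\theta)).
\end{equation}
In the coordinate $z=x-\gamma(\theta)$ the map $F^+_\theta$ becomes $P_{\gamma(\theta)}$, where
\[
P_u(z)=G^+(u+z)-G(u),\qquad u\in J.
\]
Each $P_u$ is non-decreasing, is $(1+\alpha)$-Lipschitz and fixes the integers. In particular $\rho^+=0$. We write $P^{(n)}_\theta=P_{\gamma(\theta+(n-1)\omega)}\circ\dots\circ P_{\gamma(\theta)}$.

\begin{lem}\label{l.unique}
Suppose that for every $z\in(0,1)$ there is $\theta$ with $\inf_nP^{(n)}_\theta(z)=0$. Then the graph of $\gamma$ is the only minimal set of $f$ which realises $0$.
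\end{lem}

\begin{proof}
Any other minimal set $M$ is disjoint from the graph. So there is $\delta>0$ such that $z\in[\delta,1-\delta]+\Z$ on $\pi^{-1}(M)$. The change of $\lfloor z\rfloor$ under one step of $F$ defines a continuous function $\psi:M\to\Z$. Since $F\le F^+$ and $P_u$ is non-decreasing and fixes the integers, we have $\psi\le0$.

Choose $\theta$ and $n$ with $P^{(n)}_\theta(1-\delta)<\delta$. A point of $\pi^{-1}(M)$ over $\theta$ with $z\in[\delta,1-\delta]$ is sent by $F^n$ to a point with $z<\delta$, and hence with $z<0$. So $\psi$ is not identically zero. An invariant measure on $M$ has full support, and thus gives $\psi$ a negative integral. Hence $M$ does not realise $0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{t.threshold}]
\emph{Part (a).} Apply Lemma~\ref{l.itinerary} to any minimal subset of $\Lambda$.

\emph{Part (b).} Fix a $C^\infty$ function $\chi:\R\to[0,1]$ with support in $(-1,1)$, which equals $1$ exactly at $0$ and has $\chi''(0)<0$. Suppose we are given smooth paths $u_0,\dots,u_m:[0,1]\to J$ with a common initial point $u_*$, and an integer $N$. Take $I=(-h,h)$ so short that the arcs $I+i\omega$, $0\le i\le m+N$, are disjoint. Define a smooth curve by
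\[
\gamma(\theta+i\omega)=u_i(\chi(\theta/h))\quad(\theta\in I,\ 0\le i\le m),\qquad\gamma=u_*\ \text{ elsewhere},
\]
and define $g$ by (\ref{e.g}). Between two consecutive visits to $I$, an orbit first undergoes one of the maps
\[
Q_t=P_{u_m(t)}\circ\dots\circ P_{u_0(t)},\qquad t\in[0,1],
\]
and then at least $N$ iterates of $P_{u_*}$. We will use that $G^+(x)-x$ equals $\frac{\alpha}{2\pi}\sin(2\pi x)$ on $J$ and is strictly decreasing on $[\frac14,a+1]$. Note that $a<\frac14<c$, because $G(c)-G(\frac14)<1$.

\emph{The case $D<1+L$.} Take $u_*=\frac14$ and a small $\eps>0$. Let $u_0=u_2$ run linearly from $\frac14$ to $a+\eps$, and $u_1$ from $\frac14$ to $c-\eps$. Since $G'(\frac14)=1$ and $G''(\frac14)\ne0$, for large $m$ there is a smooth path $u_3=\dots=u_m$, starting at $\frac14$ and staying close to it, such that
\[
\prod_{i=0}^mG'(u_i(t))=1\qquad\text{for all }t.
\]
Each $Q_t$ maps $(0,1)$ into itself, and $Q_t(z)=z+O(z^2)$ at $0$, uniformly in $t$. The same holds at $1$ by periodicity. With $\zeta(z)=-\cot(\pi z)$, we therefore have $\zeta\circ Q_t\le\zeta+C$ on $(0,1)$ for a constant $C$ independent of $t$. On the other hand, $\zeta\circ P_{1/4}-\zeta$ is negative on $(0,1)$. It tends to $-\alpha$ at both ends, as $P_{1/4}(z)=z-\pi\alpha z^2+O(z^4)$. So it is bounded above by some $-\eta<0$.

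Choose $N$ with $N\eta\ge C+1$. Then $\zeta$ drops by at least $1$ between consecutive visits to $I$, and Lemma~\ref{l.unique} applies. It also applies if all paths $u_i(t)$ are replaced by $u_i(st)$ with $s\in[0,1]$. The oscillation of $g$ is continuous in $s$ and vanishes at $s=0$. At $s=1$ it is at least
\[
g(0)-g(\omega)=L-2\eps+G(c-\eps)-G(a+\eps),
\]
which exceeds $D$ if $\eps$ is small. Hence $\osc g=D$ for some $s$.

\emph{The case $D=1+L$.} Take $m=2$ and $u_*=\frac14-\frac w2$, where $w>0$ is so small that $[u_*,u_*+w]\subseteq(a,c)$ and $2w(1+\alpha)^3<1-L$. Let $u_0=u_2$ run linearly from $u_*$ to $a$, and $u_1$ from $u_*$ to $c$. Then $g(0)-g(\omega)=1+L$. This is the oscillation of $g$, since $\gamma$ takes values in $J$.

The map $P_{u_*}$ fixes $w$, lies below the diagonal on $(w,1)$ and has derivative greater than $1$ at $1$. So we can choose $N$ and $\lambda>1$ with
\begin{equation}\label{e.escape}
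P_{u_*}^N(1-L)\le2w,\qquad1-P_{u_*}(z)\ge\lambda(1-z)\quad\text{for }z\in[2w,1].
\end{equation}
There is $\kappa>0$ with $G'(x)\ge\kappa(c-x)$ on $J$. Hence, for all $u\in J$ and $z\in[0,1]$,
\begin{equation}\label{e.loss}
1-P_u(z)\ge G(u)-G\big(u-(1-z)(u-a)\big)\ge\kappa(u-a)(c-u)(1-z).
\end{equation}
Let $I'=I\cup(I+\omega)\cup(I+2\omega)$. Put $\phi=\log(\kappa(\gamma-a)(c-\gamma))$ on $I'$ and $\phi=\log\lambda$ elsewhere. Since $\log(1-\chi)$ is integrable, $\int\phi\,d\theta=\log\lambda+O(h)$. We take $h$ so small that this is positive, and then a point $\theta$ at which the Birkhoff sums of $\phi$ tend to $+\infty$.

Let $z\in(0,1)$ and $z_n=P^{(n)}_\theta(z)\in[0,1]$. If $z_n>2w$ held whenever $\theta+n\omega\notin I'$, then (\ref{e.escape}) and (\ref{e.loss}) would give $1-z_n\to\infty$, which is absurd. So $z_n\le2w$ at some time outside $I'$. As $P_{u_*}$ maps $[0,2w]$ into itself, this still holds at the next visit to $I$. Since $Q_t(2w)\le1-L$, by (\ref{e.escape}) it holds at all later visits as well. These visits accumulate at $0\in I$, where $t=1$. Finally $Q_1(2w)=0$, because $P_c$ vanishes on $[0,1-L]$. By continuity in $t$ we get $\inf_nz_n=0$, and Lemma~\ref{l.unique} applies.

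\emph{Part (c).} We have $2\pi G(c)=\pi-\arccos(1/\alpha)+\sqrt{\alpha^2-1}$, which increases with $\alpha$. So $\alpha>\alpha_1$ is equivalent to $G(c)>1$, that is, to $a>0$. In this case $G^+(x)-x$ is positive on $J\subseteq(0,\frac12)$, and hence everywhere, since it is affine on $[c,a+1]$. Therefore $\rho^+>\int g\,d\theta$, and by reflection $\rho^-<\int g\,d\theta$. If $\alpha\le\alpha_1$, then $G$ maps $[0,1]$ into itself, so $\rhofib(F)=\{0\}$ for $g=0$.
\end{proof}

\section{Lyapunov Exponents: Proof of Theorem~\ref{t.sine}}\label{s.sine}

The forcing functions just constructed are large only on short arcs. A sine is large much of the time, and this pushes orbits in $\Lambda$ into the region where $G$ contracts. We play this off against the following lemma. Its last step is the usual argument for semi-uniform ergodic theorems (cf.\ \cite{SS}).

\begin{lem}\label{l.exponent}
Some minimal set $M\subseteq\Lambda$ carries an invariant probability measure $\nu$ with $\int\log G'(x)\,d\nu\ge0$.
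\end{lem}

\begin{proof}
Call $x\in\R$ \emph{collapsing} if it has a neighbourhood whose images under $(F^+)^n_0$ have diameters tending to $0$. The images of $[0,1]$ all have length $1$, so by compactness some $x_0$ is not collapsing. The $F^+$-orbit of $(0,x_0)$ never enters the interior of a plateau, and hence projects to an $f$-orbit in $\Lambda$. Let $M$ be a minimal subset of its omega limit set.

We claim that for every $n$ there is a point of $M$ with $(F^n_\theta)'(x)\ge\frac12$. Suppose this fails for some $n$. On any interval, the Lipschitz constant of $G^+$ is at most the maximum of $|G'|$. So there is $\delta>0$ such that
\[
|(F^+)^n_\theta(y)-(F^+)^n_\theta(x)|\le\tfrac12|y-x|\qquad\text{if }(\theta,x)\in\pi^{-1}(M),\ |y-x|\le3\delta.
\]
Cover $\T^1$ by finitely many closed arcs of length $\delta$. For one of them, say $W$, the closed set $\pi_1(M\cap(\T^1\times W))$ contains an open arc $U$. Let $W'$ be the open $\delta$-neighbourhood of $W$. The open set $U\times W'$ meets $M$, so the orbit of $(0,x_0)$ enters it. At that time its vertical distance from $M$ is less than $2\delta$. Hence $x_0$ is collapsing, a contradiction.

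The claim provides orbit segments in $M$ of length $n$ on which the average of $\log G'$ is at least $-\frac1n\log2$. As $\log G'$ is upper semicontinuous and bounded above, any weak limit $\nu$ of their empirical measures has the required property.
\end{proof}

Let $\Sigma(u)=u+G(u)$, which is odd and increasing on $[-c,c]$. Define an even function $\Psi:\R\to(-\infty,\infty]$ by
\[
\Psi(\Sigma(u))=-\log G'(u)\quad\text{for }|u|<c,\qquad\Psi(y)=\infty\quad\text{for }|y|\ge\Sigma(c).
\]
It is convex, because both factors in
\[
\Psi'(\Sigma(u))=\frac{2\pi\alpha\sin(2\pi u)}{1+\alpha\cos(2\pi u)}\cdot\frac1{2+\alpha\cos(2\pi u)}
\]
are non-negative and increasing on $[0,c)$.

\begin{prop}\label{p.criterion}
Suppose that $\osc g>L$ and that $\int_{\T^1}\Psi(g(\theta)-j)\,d\theta>0$ for all $j\in\Z$. Then every $\rho\in\rhofib(F)$ is realised by a strangely dispersed minimal set.
\end{prop}

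\begin{proof}
The hypotheses also hold for $-g$, so it suffices to show that the set $M$ of Lemma~\ref{l.exponent} is strangely dispersed. Suppose it is not. By Lemma~\ref{l.itinerary}, $j=\rho^+$ is an integer, and on $M$ both $x$ and $x'=G(x)+g(\theta)-j$ lie in $J$. Under $\nu$, the variable $\theta$ is uniformly distributed, and $u=|x|$ and $u'=|x'|$ have the same distribution. Since $\log G'$ is $\nu$-integrable, $u,u'<c$ almost surely.

The next estimate is a case of Lorentz's rearrangement inequality \cite{Lorentz}. Put $\Xi(u)=\int_0^u\Psi'(\Sigma(t))\,dt$. As $\Sigma'\ge1$, we have $0\le\Xi(u)\le\Psi(\Sigma(u))-\Psi(0)$, so $\Xi(u)$ is $\nu$-integrable. Since $\Psi'$ and $G$ are increasing, for either order of $u$ and $u'$ we have
\[
\Psi(u'+G(u))-\Psi(\Sigma(u))=\int_u^{u'}\Psi'(t+G(u))\,dt\le\Xi(u')-\Xi(u).
\]
The right side has integral zero. Using $|g(\theta)-j|\le u'+G(u)$, we obtain
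\[
\int_{\T^1}\Psi(g(\theta)-j)\,d\theta\le\int\Psi(\Sigma(u))\,d\nu=-\int\log G'(x)\,d\nu\le0,
\]
contrary to the hypothesis.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{t.sine}]
\emph{Part (a).} Here $g(\theta)=\tau+\beta\sin(2\pi\theta)$ and $\osc g\ge\frac74$. If $\alpha\ge1.16$, then
\[
2\pi\big(G(c+\tfrac14)-G(c)\big)=\tfrac\pi2-1-\sqrt{\alpha^2-1}<0.
\]
Since $G\ge G(c)$ on $[a+1,c+1]$, this gives $c+\frac14<a+1$. Hence $L<\frac34$, and Theorem~\ref{t.threshold}(a) applies.

Now let $1<\alpha\le1.16$. We verify the integral condition of Proposition~\ref{p.criterion}. The function $\Psi$ is even and convex, and the sine has a symmetric distribution. Together with Jensen's inequality on four equal subintervals of $[0,\frac\pi2]$, this yields
\[
\int_{\T^1}\Psi(g(\theta)-j)\,d\theta\ge\frac2\pi\int_0^{\pi/2}\Psi(\tfrac78\sin t)\,dt\ge\frac14\sum_{i=1}^4\Psi(y_i),
\]
where $2\pi y_i=14\big(\cos\frac{(i-1)\pi}8-\cos\frac{i\pi}8\big)$. Clearly $\Psi(y_1)\ge\Psi(0)\ge-\log2.16$. For $|q|<1$, solving $G'(u)=1+q$ shows that $\Psi(y)\ge-\log(1+q)$ whenever
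\[
2\pi y\ge E(\alpha,q):=2\arccos(q/\alpha)+\sqrt{\alpha^2-q^2}.
\]
The derivative $\partial_\alpha E$ has the sign of $\alpha^2+2q$. So the maximum of $E$ over $\alpha\in[1,1.16]$ is attained at an endpoint. The relevant values are
\[
\begin{array}{c|r|c|c|c}
i&q&E(1,q)&E(1.16,q)&2\pi y_i\\\hline
2&0.61&<2.622&<3.021&>3.034\\
3&-0.14&<4.413&<4.536&>4.541\\
4&-0.67&<5.353&<5.321&>5.357
\end{array}
\]
Hence $\sum_i\Psi(y_i)\ge-\log(2.16\cdot1.61\cdot0.86\cdot0.33)>-\log0.99>0$, as required.

\emph{Part (b).} Put $y(\theta)=\beta\sin(2\pi\theta)$. We first consider the parameters $(\alpha,\tau,\omega)=(1,0,\frac12)$, for which $G$ and $\Sigma$ are increasing homeomorphisms of $\R$. The curve $R(\theta)=-\Sigma^{-1}(y(\theta))$ is invariant, since $R(\theta+\frac12)=-R(\theta)=G(R(\theta))+y(\theta)$. As $|\beta|<\Sigma(\frac14)$, there is $\delta>0$ with $|R|+\delta<\frac14$. Let
\[
W_0=\{|x-R(\theta)|\le\delta\},\qquad W_1=\{R(\theta)+\delta\le x\le R(\theta)+1-\delta\}.
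\]
On $W_0$ we have $G'>1$, and $F$ sends the upper and lower boundaries of $W_0$ strictly above and below $W_0$. Also, $F$ maps $W_1$ into its interior. With $W_0$ and $W_1$ fixed, these properties persist for nearby parameters. The orbits staying in $W_0$ then form a compact set with exactly one point in each fibre, that is, a continuous invariant curve. Every other orbit of $f$ enters $\pi(W_1)$.

It remains to show that for all nearby parameters with $\omega$ irrational there is $n$ with $|(F^n_\theta)'|\le\frac12$ on $W_1$. For then $\bigcap_kF^k(W_1)$ is a continuous invariant curve as well, and it contains every minimal set in $W_1$.

Suppose this fails for a sequence of parameters tending to $(1,0,\frac12)$. As in the proof of Lemma~\ref{l.exponent}, each of these maps has an invariant probability measure on $W_1$ for which $\log|G'|$ has non-negative integral. These measures project to Lebesgue measure. Passing to a weak limit and using upper semicontinuity, we find at the parameters $(1,0,\frac12)$ an invariant probability measure $\nu$ on $W_1$ which projects to Lebesgue measure and satisfies $\int\log G'\,d\nu\ge0$.

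At these parameters $F^2$ maps each fibre of $W_1$ increasingly into itself. By Poincar\'e recurrence, $\nu$-almost every $(\theta,x)$ is fixed by $F^2$. For such a point, write $y=y(\theta)$ and $x'=G(x)+y$, so that $x=G(x')-y$. Adding these equations gives $\sin(2\pi x)+\sin(2\pi x')=0$. Since $0<x+x'<2$, either $x+x'=1$ or $x'-x\in\frac12+\Z$. Define
\[
v(y)=\log G'(\Sigma^{-1}(1-y)).
\]
This function is even and increasing on $[0,1]$, with $v(\frac12-\frac1{2\pi})=0$ and $v(1)=\log2$. If $x+x'=1$, then $\Sigma(x)=1-y$ and $\log(G'(x)G'(x'))=2v(y)$. If $x'-x\in\frac12+\Z$, then $G'(x)G'(x')=1-\cos^2(2\pi x)\le1$. In this case $y=x'-x-\frac1{2\pi}\sin(2\pi x)$ has modulus at least $\frac12-\frac1{2\pi}$, so $v(y)\ge0$. In both cases $\log(G'(x)G'(x'))\le2v(y)$, and therefore
\begin{equation}\label{e.contra}
0\le\int\log G'\,d\nu\le\frac2\pi\int_0^{\pi/2}v(|\beta|\sin t)\,dt.
\end{equation}
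On the other hand,
\[
\int_0^1v(y)\,dy=\int_0^{1/2}(2+\cos2\pi x)\log(1+\cos2\pi x)\,dx=\tfrac12-\log2.
\]
Since $|\beta|\sin t\le\min\{1,\frac23t\}$, it follows that
\[
\int_0^{\pi/2}v(|\beta|\sin t)\,dt\le\tfrac32\big(\tfrac12-\log2\big)+\big(\tfrac\pi2-\tfrac32\big)\log2<0.
\]
This contradicts (\ref{e.contra}) and completes the proof.
\end{proof}

\end{document}
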